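\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem*{T1}{Theorem 1}
\newtheorem*{T2}{Theorem 2}
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{point}[prop]{}
\newtheorem{Def}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}

\newcommand{\Vect}{\mathrm{Vect}_K}
\newcommand{\T}{\mathbb T}
\newcommand{\Q}{\mathbb Q}
\newcommand{\hb}{\widehat{\beta}_0}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\coker}{coker}

\title[Hardness of the stabilized 0-th Betti number]{A Short Hardness Proof for the Stabilized 0-th Betti Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
G\"afvert and Chach\'olski proved that the hierarchical stabilization of the 0-th Betti number is NP-hard to compute for persistence modules with two or more parameters. Their proof rests on a theorem of Peeters about matrices of rank three. We give a short proof that starts from the definitions and reduces directly from graph 3-coloring. It works over any field, and it also applies to the stabilization with respect to the interleaving distance.
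\end{abstract}

\maketitle

\section{Introduction}

Topological data analysis turns a data set with $r$ measurements into an $r$-parameter persistence module, and then looks for summaries of that module. A useful summary has to be both stable and computable. For $r=1$ the barcode meets these demands. For $r>1$ there is no complete discrete invariant \cite{CZ}, and classical invariants, such as the minimal number of generators $\beta_0$, jump under small perturbations. One remedy is to minimize over a disc: $\hb G(\tau)$ is the smallest value of $\beta_0$ within distance $\tau$ of the module $G$. This idea was introduced by Scolamiero et al.\ \cite{SCLRO} as the \textit{feature counting function}, and was developed into \textit{hierarchical stabilization} by G\"afvert and Chach\'olski \cite{GC}.

The main result of \cite{GC} (Theorems 1 and 11.6 there) says that this stable invariant is hard to compute. Our aim is to give a simpler proof of it, in the following form.

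\begin{T1}
Fix a field $K$ and an integer $r\geq 2$, and measure distances with the standard noise system. Given a finitely generated tame functor $G\colon{\mathbf Q}^r\to\Vect$ and a number $\tau$, it is NP-hard to decide whether $\hb G(\tau)\leq 3$. If $K$ is finite, this problem is NP-complete. In particular, the stabilized 0-th Betti number is NP-hard to compute.
\end{T1}

We obtain the second theorem of \cite{GC} from the same construction.

\begin{T2}
Theorem 1 remains true when distances are measured with the interleaving distance.
\end{T2}

The proof in \cite{GC} has two stages. The first uses shifts, persistence contours and band functors to turn the minimum rank problem of a graph into the computation of $\hb$. The second is the theorem of Peeters \cite{Peeters} that it is NP-hard to decide whether this minimum rank is at most $3$. The combinatorial difficulty lies in that theorem. A matrix of rank $3$ need not come from a 3-coloring, and Peeters overcomes this by attaching a gadget to every pair of vertices and analyzing the matrices of rank $3$ that fit it. Over finite fields one can instead appeal to the Hell--Ne\v{s}et\v{r}il theorem \cite{HN}, as Chawin and Haviv observe in \cite{CH}.

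Our proof needs neither theorem. We give each vertex three generators, one per color, and we add one extra generator for each color. The extra generators force any three-dimensional solution to have a basis consisting of one vector per color, and these vectors have disjoint supports. Different colors therefore cannot cancel each other, and a coloring can be read off from the coefficients (Proposition~\ref{prop color}). The only outside result we use is that deciding whether a finite simple graph is 3-colorable is NP-complete \cite{GJS}.

Two ideas are taken from earlier work, and both are proved here in the form we need. The element chase in Proposition~\ref{prop linear} condenses the proof of \cite[Theorem 8.3]{GC}, which follows \cite[Proposition 10.1]{SCLRO}. Placing generators and relations on two parallel antichains is the idea behind the band functors of \cite[11.5]{GC}. What is new is the encoding of colorings. A related device, a vanishing product that enforces a discrete choice, appears in the proof by Bjerkevik, Botnan and Kerber \cite{BBK} that the interleaving distance itself is NP-hard to compute.

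\subsection*{Organization}
Section~\ref{sec notation} recalls the definitions. Section~\ref{sec spanning} describes $\hb$ in terms of a presentation. Section~\ref{sec hard} contains the reduction and the proof of Theorem 1, and Section~\ref{sec inter} proves Theorem 2.

\section{Notation \& background}\label{sec notation}

\begin{point}{\bf Functors.}
As in \cite{GC}, $\Q$ is the set of \emph{non-negative} rational numbers and ${\mathbf Q}^r$ is the poset of their $r$-tuples, ordered componentwise. We abbreviate $v+\epsilon(1,\ldots,1)$ to $v+\epsilon$. Let $G\colon{\mathbf Q}^r\to\Vect$ be a functor. An element $g\in G(v)$ is said to have {\bf coordinate} $v$, and we write
\[t^\epsilon g:=G(v\leq v+\epsilon)(g).\]
Natural transformations commute with $t^\epsilon$. For a subfunctor $F\subset G$, the notation $t^\epsilon G\subset F$ means that $t^\epsilon g$ lies in $F$ for every element $g$ of $G$. It is enough to check this on generators of $G$.

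The functor $G$ is {\bf tame} if, for some rational $\alpha>0$, all the maps $G(\alpha\lfloor v/\alpha\rfloor\leq v)$ are isomorphisms. Let $\T$ be the collection of finitely generated tame functors. For $G$ in $\T$, the {\bf 0-th Betti number} $\beta_0G$ is the least number of elements that generate $G$.
\end{point}

\begin{point}\label{pt noise}{\bf Standard noise and stabilization.}
Functors $G$ and $H$ in $\T$ are {\bf $\epsilon$-close} if there are natural transformations $G\xleftarrow{\phi}M\xrightarrow{\psi}H$ in $\T$ and numbers $a,b,a',b'$ in $\Q$, with sum at most $\epsilon$, such that
\[t^a\ker\phi=0,\qquad t^b\coker\phi=0,\qquad t^{a'}\ker\psi=0,\qquad t^{b'}\coker\psi=0.\]
The infimum of such $\epsilon$ is denoted by $d(G,H)$. This is the distance of the standard noise system in the direction $(1,\ldots,1)$. The {\bf stabilized 0-th Betti number} is
\[\hb G(\tau):=\min\{\beta_0H\mid H\in\T,\ d(G,H)\leq\tau\},\qquad \tau\in\Q.\]
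\end{point}

\begin{point}\label{pt pres}{\bf Presentations.}
A presentation consists of a finite basis $E$ of a vector space $W$ (the {\bf generators}) and a finite list of vectors in $W$ (the {\bf relations}). Each generator $e$ has a coordinate $p(e)\in\Q^r$, and each relation also has a coordinate. Let $P(v)$ and $R(v)$ be the subspaces of $W$ spanned, respectively, by the generators and by the relations with coordinate $\leq v$. We require $R(v)\subset P(v)$. The presented functor is
\[G(v):=P(v)/R(v),\]
with maps induced by the inclusions. If $1/\alpha$ is a common denominator of all the coordinates, then $P(v)$ and $R(v)$ depend only on $\lfloor v/\alpha\rfloor$. Hence $G$ belongs to $\T$.

The input functors in Theorems 1 and 2 are given by presentations (see also Remark~\ref{rem input}). Our hard instances have coefficients $0$ and $\pm1$ only, so NP-hardness is meaningful for every field $K$.
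\end{point}

\section{Spanning sets}\label{sec spanning}

Fix a functor $G$ with a presentation as in \ref{pt pres}.

\begin{Def}\label{def span}
A finite set $Y\subset W$ is {\bf $\tau$-spanning} if, for every generator $e$,
\[e\in\spn\bigl(Y\cap P(v)\bigr)+R(v),\qquad\text{where } v=p(e)+\tau.\]
\end{Def}

\begin{point}\label{pt obs}
Let $F_Y(v)\subset G(v)$ be the image of $\spn(Y\cap P(v))$. For each $y$ in $Y$ there is a least $v$ with $y\in P(v)$, namely the componentwise maximum of the coordinates of the generators occurring in $y$. Thus $F_Y$ is a subfunctor of $G$ generated by $|Y|$ elements. Both $F_Y$ and $G/F_Y$ are tame, for the same reason as $G$. We record three observations.
\begin{enumerate}
\item \emph{$Y$ is $\tau$-spanning if and only if $t^\tau G\subset F_Y$.} Indeed, Definition~\ref{def span} is this inclusion checked on generators.
\item \emph{If $t^\epsilon G$ lies in a subfunctor generated by $k$ elements, then there is an $\epsilon$-spanning set of size at most $k$.} Let $Y\subset W$ consist of representatives of these elements. Then $F_Y$ contains the subfunctor, and (1) applies.
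\item \emph{If $\epsilon>\tau$ is close enough to $\tau$, then every $\epsilon$-spanning set is $\tau$-spanning.} The presentation has finitely many coordinates, so a small increase of $\tau$ changes none of the spaces $P(p(e)+\tau)$ and $R(p(e)+\tau)$.
\end{enumerate}
\end{point}

\begin{prop}\label{prop linear}
$\hb G(\tau)$ is the least size of a $\tau$-spanning set.
\end{prop}

\begin{proof}
If $Y$ is $\tau$-spanning, then $t^\tau(G/F_Y)=0$. The diagram $G\hookleftarrow F_Y=F_Y$ shows that $d(G,F_Y)\leq\tau$, and so $\hb G(\tau)\leq|Y|$.

Conversely, let $H$ be generated by $h_1,\ldots,h_k$ and satisfy $d(G,H)\leq\tau$. Take $\epsilon>\tau$ as in \ref{pt obs}(3). Then $G$ and $H$ are $\epsilon$-close, and we use the notation of \ref{pt noise}. Choose $m_i$ in $M$ with $\psi(m_i)=t^{b'}h_i$, and let $N\subset M$ be generated by $m_1,\ldots,m_k$. Then $t^{b'}H\subset\psi(N)$.

Let $g$ be an element of $G$. Write $t^bg=\phi(m)$, and then $t^{b'}\psi(m)=\psi(m')$ with $m'$ in $N$. The difference $t^{b'}m-m'$ lies in $\ker\psi$, so $t^{a'}$ kills it. Therefore
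\[t^{a'+b'+b}g=\phi(t^{a'+b'}m)=\phi(t^{a'}m').\]
This shows that $t^\epsilon G\subset\phi(N)$. Since $\phi(N)$ is generated by $k$ elements, \ref{pt obs}(2) and (3) give a $\tau$-spanning set of size at most $k$.
\end{proof}

\section{The case $r\geq 2$}\label{sec hard}

\begin{point}\label{pt graph}{\bf The functor of a graph.}
Let $X$ be a finite simple graph. Use $1,2,3$ as colors, and label the vertices by $4,\ldots,n$. The letter $c$ will denote a color, and $i,j$ will denote vertices. For $1\leq s\leq n$, put
\[p_s:=(s,\,n-s,\,0,\ldots,0)\in\Q^r.\]
The points $p_s+n$ are pairwise incomparable, and each of them lies above all of $p_1,\ldots,p_n$. Define $G_X$ by the following presentation.
\begin{itemize}
\item Each color $c$ has one generator $z_c$, with coordinate $p_c$.
\item Each vertex $i$ has three generators $e_{i1},e_{i2},e_{i3}$, with coordinate $p_i$.
\item The relations with coordinate $p_c+n$ are $e_{4c},\ldots,e_{nc}$.
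\item The relations with coordinate $p_i+n$ are $e_{i1}-e_{i2}$ and $e_{i2}-e_{i3}$, all the $z_c$, and all the $e_{jc}$ for which $j\neq i$ and $j$ is not a neighbor of $i$.
\end{itemize}
By the choice of the points, $P(p_s+n)=W$, and $R(p_s+n)$ is spanned by the relations whose coordinate is exactly $p_s+n$. So $Y$ is $n$-spanning if and only if $L:=\spn Y$ meets each of the cosets $z_c+R(p_c+n)$ and $e_{ic}+R(p_i+n)$. Written out, this says:
\begin{enumerate}
\item[(a)] For each color $c$, the space $L$ contains a vector $y_c=z_c+\sum_i x_{ic}e_{ic}$, for some $x_{ic}\in K$.
\item[(b)] For each vertex $i$, the space $L$ contains a vector whose coefficients at $e_{i1},e_{i2},e_{i3}$ add up to $1$, and whose coefficients at $e_{j1},e_{j2},e_{j3}$ vanish for every neighbor $j$ of $i$.
\end{enumerate}
\end{point}

\begin{prop}\label{prop color}
$\hb G_X(n)\leq3$ if and only if $X$ is 3-colorable.
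\end{prop}

\begin{proof}
By Proposition~\ref{prop linear}, the inequality holds if and only if some subspace $L\subset W$ of dimension at most $3$ satisfies (a) and (b).

Given a 3-coloring $\kappa$, let $L$ be spanned by the three vectors
\[y_c:=z_c+\sum_{\kappa(i)=c}e_{ic}.\]
Then (a) holds. The vector $y_{\kappa(i)}$ satisfies (b) at the vertex $i$, because no neighbor of $i$ has color $\kappa(i)$.

Conversely, suppose that $L$ has dimension at most $3$ and satisfies (a) and (b). The vectors $y_1,y_2,y_3$ of (a) are non-zero and have disjoint supports, so they form a basis of $L$. Fix a vertex $i$, and write the vector given by (b) as $\sum_c\lambda_cy_c$. Its coefficient at $e_{jc}$ is $\lambda_cx_{jc}$, and so
\[\sum_c\lambda_cx_{ic}=1,\qquad \lambda_cx_{jc}=0\ \text{ for every $c$ and every neighbor $j$ of $i$}.\]
Let $\kappa(i)$ be a color $c$ with $\lambda_cx_{ic}\neq0$. Then $x_{i\kappa(i)}\neq0$, and $x_{j\kappa(i)}=0$ for every neighbor $j$ of $i$. Make this choice at every vertex. If $i$ and $j$ are neighbors, then $x_{j\kappa(i)}=0\neq x_{j\kappa(j)}$, and hence $\kappa(i)\neq\kappa(j)$.
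\end{proof}

\begin{proof}[Proof of Theorem 1]
The presentation of $G_X$ has $3n-6$ generators and $O(n^2)$ relations, and it can be written down from $X$ in polynomial time. Proposition~\ref{prop color} therefore reduces 3-colorability to deciding whether $\hb G(\tau)\leq3$.

If $K$ is finite, the latter problem is in NP. By Proposition~\ref{prop linear}, a $\tau$-spanning set of at most three vectors is a certificate, and Definition~\ref{def span} is checked by one Gaussian elimination per generator.
\end{proof}

\begin{remark}\label{rem input}
Two changes of convention leave the theorem intact. First, one may give a functor by its spaces and maps on a finite grid. All coordinates in the presentation of $G_X$ lie in $\{0,\ldots,2n\}^r$, so for fixed $r$ this description of $G_X$ is computable in polynomial time. Conversely, a grid description yields a presentation of polynomial size: take a basis at each grid point as generators, with one relation for each basis vector and each grid edge leaving its point.

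Second, one may minimize over open discs instead of closed ones. As the coordinates are integers, Proposition~\ref{prop linear} shows that $\hb G_X$ is constant on $[n,n+1)$. The open disc of radius $n+\frac12$ thus gives the same minimum as the closed disc of radius $n$. In particular, the feature counting function of \cite{SCLRO} is NP-hard to compute.
\end{remark}

\section{The interleaving distance}\label{sec inter}

\begin{Def}[\cite{Lesnick}]
Functors $G$ and $H$ are {\bf $\epsilon$-interleaved} if there are natural transformations $\phi\colon G\to H(-+\epsilon)$ and $\psi\colon H\to G(-+\epsilon)$ with $\psi\phi=t^{2\epsilon}$ and $\phi\psi=t^{2\epsilon}$. The infimum of such $\epsilon$ is denoted by $d_I(G,H)$. Replacing $d$ by $d_I$ in \ref{pt noise} defines $\hb^IG(\tau)$.
\end{Def}

\begin{prop}\label{prop inter}
If $G$ is given by a presentation, then $\hb^IG(\tau)=\hb G(2\tau)$.
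\end{prop}

\begin{proof}
Let $Y$ be a $2\tau$-spanning set of least size, and put $H(v):=F_Y(v+\tau)$. This functor is tame, as one sees by choosing $\alpha$ in \ref{pt pres} so that $\tau/\alpha$ is also an integer. It is generated by $|Y|$ elements, since for each $y$ in $Y$ there is a least $v\in\Q^r$ with $y\in P(v+\tau)$. The maps $t^{2\tau}\colon G(v)\to F_Y(v+2\tau)=H(v+\tau)$ and the inclusions $H(v)\subset G(v+\tau)$ form a $\tau$-interleaving. Hence $\hb^IG(\tau)\leq|Y|=\hb G(2\tau)$.

Conversely, let $H$ be generated by $h_1,\ldots,h_k$ and satisfy $d_I(G,H)\leq\tau$. For every rational $\epsilon>\tau$ there is an $\epsilon$-interleaving $(\phi,\psi)$. As $t^{2\epsilon}=\psi\phi$, the subfunctor of $G$ generated by $\psi(h_1),\ldots,\psi(h_k)$ contains $t^{2\epsilon}G$. Taking $\epsilon$ close to $\tau$, we obtain from \ref{pt obs}(2) and (3) a $2\tau$-spanning set of size at most $k$. Hence $\hb G(2\tau)\leq k$.
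\end{proof}

\begin{remark}
In \cite[Theorem 12.4]{GC} this equality is stated without the factor $2$. The factor does not affect hardness, but it is needed. For $r=1$, the bar $G=[0,1)$ is $\frac12$-interleaved with the zero functor, so $\hb^IG(\frac12)=0$, whereas $\hb G(\frac12)=1$ by Proposition~\ref{prop linear}.
\end{remark}

\begin{proof}[Proof of Theorem 2]
By Proposition~\ref{prop inter}, the decision problems for $d$ and for $d_I$ are transformed into each other by halving or doubling $\tau$. Now apply Theorem 1.
\end{proof}

\end{document}
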